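\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Thm}{Main Theorem}
\newtheorem*{CThm}{Theorem (The congruence for $a$-numbers)}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\CK}{{\mathcal K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\SY}{SY}
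\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{On triply ramified coverings in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in characteristic two, the Hurwitz space of degree $d$ and genus $g$ coverings of the line with only triple ramification points is non-empty and irreducible whenever $g\ge 1$ and $d\ge 70g$. These are the simplest tame coverings in characteristic two. Over the complex numbers the same space has two components, by a theorem of Fried. We also show that the source of a general covering is ordinary if and only if $d+g$ is odd. As an application, we obtain a congruence of Riemann--Hurwitz type for the $a$-numbers in an arbitrary tame covering of curves in characteristic two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

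This paper concerns tame coverings of the projective line over an algebraically closed field $k$ of characteristic two. A finite separable morphism $f\colon X\to\PP^1$ from a smooth projective connected curve is called {\em triply ramified} if each of its ramification points has index three. We write $\CH_{g,d}$ for the Hurwitz space of such coverings of degree $d$ and genus $g$. Our aim is to determine its irreducible components when $d$ is large compared to $g$.

The prototype of this question is the theorem of Clebsch and Hurwitz that the complex simple coverings of given degree and genus form a connected family. In 1969, Fulton carried it over to characteristic $p>d$ by reduction from characteristic zero \cite{Ful69}. The restriction on $p$ was removed only recently, by Christ, He, and Tyomkin \cite{CHT25}. In characteristic two, however, a ramification point of index two is wild. All tame ramification indices are odd, and the simplest tame coverings are the triply ramified ones.

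Over the complex numbers these coverings are well understood. In 1990, Serre studied a spin invariant of coverings with odd ramification, and related it to the parity of a theta characteristic \cite{Ser90}. Fried then proved that for $d\ge 5$ and $g\ge 1$, the space of triply ramified coverings has exactly two components, which are separated by this invariant \cite{Fri10}. His proof is a computation of braid orbits, and it does not pass to characteristic two. The monodromy group is the alternating group $A_d$, whose order is even, so a covering may have bad reduction even when its branch points stay apart.

In characteristic two, the work so far has centered on existence. In 2003, Schr\"oer constructed large families of curves admitting a triply ramified map \cite{Sch03}, and soon afterwards Bouw and Wewers treated the generic curve \cite{BW05}. Whether {\em every} curve has a tame map to the line was settled, in the affirmative, by Sugiyama and Yasuda \cite{SY20}. Their construction is closely related to Hoshi's Frobenius-projective structures \cite{Hos20}, and Kedlaya, Litt, and Witaszek extended it to finite fields \cite{KLW23}. To the best of our knowledge, the components of $\CH_{g,d}$ have not been determined in characteristic two for $d\ge 5$ and $g\ge 1$.

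\subsection{The main result}
By the Riemann--Hurwitz formula, a triply ramified covering has $b:=d+g-1$ ramification points. Let $a(X)$ denote the {\em $a$-number} of a curve $X$, that is, the dimension of the space of regular exact differentials on $X$. Thus $a(X)=0$ if and only if $X$ is ordinary.

\begin{Thm}
Let $g\ge 1$ and $d\ge 70g$ be integers. Over an algebraically closed field of characteristic two, the Hurwitz space $\CH_{g,d}$ is non-empty, smooth, and irreducible of dimension $d+g-1$. Its image in $\CM_g$ is the set of curves $X$ satisfying
\[
a(X)\equiv d+g-1 \pmod 2.
\]
\end{Thm}

In particular, $\CH_{g,d}$ dominates $\CM_g$ if $d+g$ is odd, and it dominates the divisor of non-ordinary curves if $d+g$ is even. The proof also yields the following statement (Corollary~\ref{cor:congruence}), in which the degree and the genera are unrestricted. It is a characteristic two counterpart of Serre's formula for theta characteristics \cite{Ser90}.

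\begin{CThm}
Let $\varphi\colon X\to X'$ be a tame covering of curves in characteristic two, with ramification indices $e_p$. Then
\[
a(X)\equiv \deg(\varphi)\,a(X')+\sum_{p\in X}\frac{e_p^2-1}{8}\pmod 2.
\]
\end{CThm}

\subsection{The techniques and the idea of the proof}
We show that every component degenerates to one and the same boundary stratum, and that only one component passes through this stratum. This scheme is due to Severi and Harris \cite{Har86}; for its use with point constraints in arbitrary characteristic, see \cite{CHT23}.

Let $K$ be the function field of $X$. Following \cite{SY20}, we sort the tame functions on $X$ into orbits of the group $\PGL_2(K^4)$. As in \cite{Hos20} and \cite{KLW23}, an orbit $\sigma$ gives rise to a ruled surface $\PP(E)$ over the curve $C$ with function field $K^4$, and $X$ sits in this surface as a multisection. A reduced divisor $B$ on $X$ is the set of ramification points of a triply ramified function in $\sigma$ exactly when the elementary transformations at the points of $B$ make the surface trivial (Lemma~\ref{lem:dictionary}). This imposes at most $3g$ conditions on $B$, however large its degree is.

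The bound on the codimension is what controls the degeneration. We require $B$ to have multiplicity at least three at $7g$ given points. Since there are at most $3g$ further conditions, we can arrange that the multiplicity is {\em exactly} three at $4g$ of them (Proposition~\ref{prop:degeneration}).

A collision of exactly three points can be described explicitly. In the limit, the three elementary transformations are replaced by a single one, whose center is an {\em arbitrary} point of the surface (Lemma~\ref{lem:local}). With $4g$ free centers, the triviality condition becomes a linear problem, and so the resulting boundary stratum is irreducible (Proposition~\ref{prop:boundary}).

Both halves of the argument rest on a transversality statement (Proposition~\ref{prop:transversal}). The determinant of the transformed bundle varies inseparably, so the natural map to the moduli stack of bundles is nowhere smooth. We therefore record the class of $B$ in $\Pic(X)$ as well, and prove smoothness at the points with many triple collisions. Finally, we let $X$ and $\sigma$ vary, and count dimensions on the $a$-number strata of $\CM_g$.

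\subsection{Applications and open questions}
The congruence shows, for example, that an \'etale covering of even degree of any curve has even $a$-number. The description of the image in the Main Theorem tells which large degrees occur for triply ramified maps from a given curve; the existence of such maps was asked about in \cite[\S5]{KLW23}.

Our method does not reach the range $5\le d<70g$, where the irreducibility question remains open. We have not tried to optimize the constant $70$, but the argument does need $d$ to grow linearly with $g$. Some restriction on $d$ is necessary. For $d=3$ the coverings are cyclic, and the distribution of their local monodromies separates several components of $\CH_{g,3}$ for large $g$.

\subsection{The structure of the paper}
Section~\ref{sec:hurwitz} collects the facts we need about Hurwitz spaces and $a$-numbers. In Section~\ref{sec:structures}, we translate the problem into the language of vector bundles, and state the irreducibility theorem for a fixed orbit (Theorem~\ref{thm:fixed}). Its proof occupies the next three sections. Section~\ref{sec:local} constructs a compactification and studies it locally, Section~\ref{sec:degeneration} carries out the degeneration, and Section~\ref{sec:boundary} deals with the boundary stratum. The Main Theorem and the congruence are deduced in Section~\ref{sec:main}.

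\section{Hurwitz spaces and $a$-numbers}\label{sec:hurwitz}

All curves are smooth, projective, and connected. We fix $g\ge 1$ and set $b:=d+g-1$. The stack $\CM_g$ is smooth and irreducible of dimension $3g-3$; for $g=1$ it is an Artin stack. We regard $\CH_{g,d}$ as a reduced locally closed substack of the stack of separable maps to $\PP^1$. The branch points are not required to be distinct. By the following lemma, this convention does not affect the set of components.

\begin{lem}\label{lem:smooth}
The stack $\CH_{g,d}$ is either empty or smooth of pure dimension $b$. The ramification points form a divisor that is \'etale over $\CH_{g,d}$, and the coverings with $b$ distinct branch points are dense. Every triply ramified covering lifts to a triply ramified covering over the ring of Witt vectors $W(k)$.
\end{lem}

\begin{proof}
The cotangent complex of a separable map of curves is supported at the ramification points. Hence the deformation space of the map is the product of the versal deformation spaces of its germs at these points. The germ $x\mapsto x^3$ has the versal deformation $x^3+ux+v$, both over $k$ and over $W(k)$. In characteristic two, the only ramification point is $x=\sqrt u$, and in the coordinate $y=x+\sqrt u$ the map is $y^3+\sqrt u\,y^2+v$. So $\CH_{g,d}$ is cut out by the vanishing of the $b$ parameters $u$, and the branch values $v$ are formal coordinates on it. All the assertions follow.
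\end{proof}

Let $f$ be triply ramified, and let $B$ be the reduced divisor of its ramification points. Then $\mathrm{div}(df)=2(B-f^*\infty)$, and the exact differentials on $X$ are the forms $s^2df$ with $s\in k(X)$. Therefore
\[
a(X)=h^0(X,\theta),\qquad\text{where }\theta:=\CO_X(B-f^*\infty).
\]
This is the canonical theta characteristic of \cite{SV87}. The next proof is Mumford's argument \cite{Mum71}; the lifting to $W(k)$ makes it work in characteristic two.

\begin{lem}\label{lem:parity}
The parity of $a(X)$ is locally constant on $\CH_{g,d}$.
\end{lem}

\begin{proof}
Work locally on a smooth chart of $\CH_{g,d}$. Choose a finite subset of $\AAA^1$ over which the coverings are unramified, such that its preimage $Q$ consists of $n\ge g$ disjoint sections $q_1,\dots,q_n$. Set $x_i:=f-f(q_i)$, and expand a section $s$ of $\theta(Q)$ near $q_i$ as $s=\alpha_i/x_i+\beta_i+\cdots$. This identifies $H^0(\theta(Q)/\theta(-Q))$ with $k^{2n}$, which we equip with the quadratic form $\sum\alpha_i\beta_i$.

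Let $\Lambda_1$ be the subspace on which all $\alpha_i$ vanish, and $\Lambda_2$ the image of $H^0(\theta(Q))$. Since $h^0(\theta(-Q))=h^1(\theta(Q))=0$, the subspace $\Lambda_2$ has dimension $n$ and varies algebraically, and $\Lambda_1\cap\Lambda_2\cong H^0(\theta)$.

We claim that $\Lambda_2$ is isotropic. Lift $f$ to $W(k)$ by Lemma~\ref{lem:smooth}. Then $Q$ and $\theta$ lift, and so does any $s\in H^0(\theta(Q))$. The residue theorem for $s^2df$ gives $2\sum\alpha_i\beta_i=0$ in $W(k)$, and hence $\sum\alpha_i\beta_i=0$. In any characteristic, the parity of the dimension of the intersection of two maximal isotropic subspaces is locally constant, and the lemma follows.
\end{proof}

The two facts in the next lemma are surely known, and we include their short proofs.

\begin{lem}\label{lem:strata}
\begin{enumerate}
\item For $j\ge 1$, the locus $\{a(X)=j\}$ has codimension at least $2j-1$ in $\CM_g$.
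\item The non-ordinary curves form an irreducible divisor in $\CM_g$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In $H^1_{\rm dR}(X)$, the space $N$ of regular exact forms is the intersection of the Hodge subspace with the conjugate subspace. The latter is isotropic and horizontal for the Gauss--Manin connection $\nabla$. Let $Z$ be a smooth locally closed substack of $\CM_g$ on which $a=j$. Then the spaces $N$ form a vector bundle on $Z$. For its sections $\omega,\omega'$ and a vector $v$ tangent to $Z$, we get $\langle\nabla_v\omega,\omega'\rangle=0$. The left-hand side is the pairing of the Kodaira--Spencer class of $v$ with $\omega\omega'\in H^0(K_X^2)$. These products span a space of dimension at least $2j-1$, as one sees by looking at the orders of vanishing at a point.

(2) The non-ordinary locus is the zero locus of the determinant of the Cartier operator, which in characteristic two is a section of the Hodge line bundle $\lambda$. It is a proper subset by (1), and it contains the curve $y^2+y=x^{2g+1}$. For $g=1$ it is a single point. For $g=2$ it consists of the irreducible family $y^2+y=x^3+ux+v/x$ and of the curves $y^2+y=x^5+ux^3$, which have codimension two.

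Let $g\ge 3$. By a theorem of Fringuelli and Viviani \cite{FV}, over any algebraically closed field the group $\Pic(\overline{\CM}_g)$ is the direct sum of its tautological subgroup and its torsion subgroup. Hence every prime divisor in $\CM_g$ has class $m\lambda$ modulo torsion, for some integer $m$. The Satake compactification of the coarse space has boundary of codimension two, and $\lambda$ is ample on it. So a general complete intersection curve avoids the boundary, meets the divisor in a non-empty finite set, and has positive $\lambda$-degree. It follows that $m\ge 1$. An effective divisor of class $\lambda$ is therefore irreducible.
\end{proof}

\section{Projective structures}\label{sec:structures}

In this section we recall the results of Sugiyama and Yasuda, and describe triply ramified coverings in terms of elementary transformations. Let $X$ be a curve, for the moment of any genus $g\ge 0$, and let $K$ be its function field. Denote by $C$ the curve with function field $K^4$, and by $F\colon X\to C$ the natural map. It is a purely inseparable morphism of degree four, and in particular a universal homeomorphism.

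\subsection{Pseudotame functions}
The group $\Gamma:=\PGL_2(K^4)$ acts on $K\setminus K^2$ by fractional linear transformations.

\begin{defn}
A {\em projective structure} on $X$ is a $\Gamma$-orbit $\sigma\subset K\setminus K^2$ that contains a uniformizer at every point of $X$. The elements of projective structures are called {\em pseudotame} functions.
\end{defn}

These are the Frobenius-projective structures of level two of \cite{Hos20}. A function of odd order at a point has a uniformizer at that point in its orbit, so tame functions are pseudotame. For $f,h\in K\setminus K^2$, write $f=f_0^4+f_1^4h+f_2^4h^2+f_3^4h^3$, and consider the exact differential
\[
\SY(f,h):=\left(\frac{f_1f_3+f_2^2}{f_1^2+f_3^2h}\right)^2dh.
\]

\begin{thm}[{\cite{SY20}; see also \cite[\S\S4--5]{KLW23}}]\label{thm:SY}
\begin{enumerate}
\item Every curve admits a tame map to $\PP^1$, and hence a projective structure.
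\item Let $f,\tilde f,h\in K\setminus K^2$. Then $\SY(f,h)=\SY(\tilde f,h)$ if and only if $f$ and $\tilde f$ lie in the same $\Gamma$-orbit.
\item If $f$ and $h$ are pseudotame, then $\SY(f,h)$ is regular.
\end{enumerate}
\end{thm}

The square of the symbol is a Schwarzian derivative, as observed by Hoshi; see \cite[\S4]{KLW23}. Indeed, the Hasse derivatives of $f$ with respect to $h$ are $f^{[1]}=f_1^4+f_3^4h^2$, $f^{[2]}=f_2^4+f_3^4h$, and $f^{[3]}=f_3^4$, and therefore
\[
\SY(f,h)^2=\frac{f^{[1]}f^{[3]}+(f^{[2]})^2}{(f^{[1]})^2}\,(dh)^2.
\]
This expression depends algebraically on $f$. Fixing a pseudotame $h$, we obtain the following.

\begin{cor}\label{cor:symbol}
The assignment $f\mapsto\SY(f,h)^2$ is a morphism from the variety of triply ramified maps $X\to\PP^1$ of a given degree to a vector space of dimension $a(X)$, which does not depend on the degree. Two maps have the same image if and only if they belong to the same projective structure.
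\end{cor}

\subsection{The bundle of a projective structure}\label{subsec:bundle}
Let $\sigma$ be a projective structure. Pick $h\in\sigma$, and set $V:=K^4+K^4h\subset K$. The elements of $\sigma$ are the ratios $s_2/s_1$, where $s_1,s_2$ is a basis of $V$ over $K^4$.

Let $p\in X$, and let $x\in\sigma$ be a uniformizer at $p$. Then $V=K^4u+K^4ux$ for some $u\in K$. Hence the orders at $p$ of the non-zero elements of $V$ fill two consecutive classes $n_p$ and $n_p+1$ modulo $4$. Here $0\le n_p\le 3$, and $n_p=0$ for almost all $p$. Set
\[
M:=\CO_X\Big(-\sum_p n_pp\Big),\qquad E=E_\sigma:=V\cap F_*M.
\]
Then $E$ is a vector bundle of rank two on $C$. After rescaling $u$, we obtain the following {\em local description}, which is used throughout: near $p$, the element $u$ generates $M$, the pair $u,ux$ is a basis of $E$, and $t:=x^4$ is a uniformizer of $C$ at $F(p)$. Conversely, any basis of $V$ whose ratio is a uniformizer at $p$ becomes a basis of $E$ at $F(p)$ after multiplication by a power of $t$.

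Another choice of $h$ twists $E$ by a line bundle, so the parity of $\deg E$ depends only on $\sigma$. The Wronskian $s_1\wedge s_2\mapsto s_1ds_2-s_2ds_1$ sends $u\wedge ux$ to $u^2dx$, and thus gives an isomorphism
\begin{equation}\label{eq:wronskian}
F^*\det E\cong M^2\otimes K_X.
\end{equation}

For a reduced divisor $B$ on $X$, set $E_B:=V\cap F_*M(-B)$. This is a subsheaf of $E$ of colength $\deg B$. At a point of $B$ it has the basis $ux,ut$.

\begin{lem}\label{lem:dictionary}
A reduced divisor $B$ is the set of ramification points of a triply ramified $f\in\sigma$ if and only if $E_B\cong L\oplus L$ for some line bundle $L$ on $C$. In this case, such functions $f$ form a single orbit of $\PGL_2(k)$.
\end{lem}

\begin{proof}
Let $f=s_2/s_1\in\sigma$ be triply ramified along $B$, and let $p\in X$. After a constant change of basis we may assume that $f(p)=0$. If $p\notin B$, then $\ord_ps_2=\ord_ps_1+1$, and after multiplication by a power of $t$ the two orders become $n_p$ and $n_p+1$. If $p\in B$, then $\ord_ps_2=\ord_ps_1+3$, and the orders become $n_p+1$ and $n_p+4$. In both cases we get a local basis of $E_B$. Thus $E_B=Ls_1\oplus Ls_2$ for a fractional ideal $L$ on $C$.

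Conversely, let $E_B=Ls_1\oplus Ls_2$. Near $p$, the function $f=s_2/s_1$ equals $\gamma(x)$ if $p\notin B$, and $\gamma(t/x)=\gamma(x^3)$ if $p\in B$, for some $\gamma\in\GL_2(\CO_{C,F(p)})$. Since $\gamma$ is constant modulo $x^4$, the ramification index is one in the first case and three in the second. The last assertion holds because $L\oplus L$ determines $L$, and has automorphism group $\GL_2(k)$.
\end{proof}

If $\varphi\colon X\to X'$ is tame, then a projective structure $\sigma'$ on $X'$ is contained in a unique projective structure $\sigma=\varphi^*\sigma'$ on $X$, since all ramification indices $e_p$ are odd.

\begin{lem}\label{lem:pullback}
We have $\deg E_\sigma\equiv\deg(\varphi)\deg E_{\sigma'}+\sum_p(e_p^2-1)/8\pmod 2$.
\end{lem}

\begin{proof}
Define both bundles using the same $h\in\sigma'$. The pullback of $E_{\sigma'}$ to $C$ is then a lattice in $V$ of degree $\deg(\varphi)\deg E_{\sigma'}$. At $F(p)$ it has a basis $u',u'x'$ with $\ord_px'=e_p$. Write $e_p=4m\pm1$. The function $t^{-m}x'$ has order $\pm1$ at $p$, so $u',t^{-m}u'x'$ is a basis of $E_\sigma$ up to a common power of $t$. Hence $p$ contributes $m$ modulo $2$ to the difference of the degrees. Finally, $(e_p^2-1)/8=m(2m\pm1)\equiv m\pmod 2$.
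\end{proof}

\subsection{The case of a fixed structure}
Denote by $X^{(b)}$ the $b$-th symmetric power of $X$, and set
\[
T_b(\sigma):=\left\{B\in X^{(b)}\;\middle|\;B\text{ is reduced, and }E_B\cong L\oplus L\text{ for some }L\right\}.
\]
This locus is clearly empty unless $b\equiv\deg E\pmod 2$. The main step towards the Main Theorem is the following.

\begin{thm}\label{thm:fixed}
Let $\sigma$ be a projective structure on a curve of genus $g\ge 1$. If $b\ge 70g$ and $b\equiv\deg E_\sigma\pmod 2$, then $T_b(\sigma)$ is a non-empty irreducible locally closed subset of $X^{(b)}$ of dimension $b-3g$.
\end{thm}

In Sections~\ref{sec:local}--\ref{sec:boundary}, the curve $X$ of genus $g\ge1$ and the structure $\sigma$ are fixed.

\section{The compactification and its local geometry}\label{sec:local}

\subsection{Limits of elementary transformations}
Let $\Quot^b(E)$ be the scheme of subsheaves of $E$ of colength $b$. Denote by
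\[
Y_b\subset X^{(b)}\times\Quot^b(E)
\]
the closure of the set of pairs $(B,E_B)$ with $B$ reduced. It is an integral projective variety of dimension $b$, and $Y_b\to X^{(b)}$ is an isomorphism over the locus of reduced divisors. For any $(B,G)\in Y_b$, the sheaf $G$ is contained in $F_*M(-B)$, and its colength at $F(p)$ is the multiplicity of $p$ in $B$. Indeed, both conditions are closed.

Let $\PP(E)\to C$ be the bundle of one-dimensional quotients of the fibers of $E$. For $z\in\PP(E)$, write $E_z\subset E$ for the corresponding subsheaf of colength one.

\begin{lem}\label{lem:local}
Let $(B,G)\in Y_b$.
\begin{enumerate}
\item If $B=B_1+B_2$, where the $B_i$ have degrees $b_i$ and disjoint supports, then $Y_b$ is \'etale locally at $(B,G)$ the product $Y_{b_1}\times Y_{b_2}$.
\item If $p$ has multiplicity $m\ge 2$ in $B$, then $G=tG'$ near $F(p)$, where $G'\subset E$ has colength $m-2$.
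\item Let $D\subset Y_3$ be the reduced preimage of the small diagonal of $X^{(3)}$. Then $Y_3$ is smooth along $D$, and $D$ is a smooth divisor. The map
\[
X\times_C\PP(E)\to D,\qquad (p,z)\mapsto\big(3p,\,E_z(-F(p))\big),
\]
is an isomorphism. If $E_z\not\subset F_*M(-p)$, then near $(p,z)$ the complement of $D$ lies over the locus of reduced divisors.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) holds for the symmetric powers and for the Quot schemes, and taking closures commutes with \'etale base change. For (2), a local section $(\alpha+\beta x)u$ of $E$, with $\alpha,\beta\in\CO_C$, lies in $F_*M(-2p)$ only if both $\alpha$ and $\beta$ vanish at $F(p)$. So $G\subset tE$.

To prove (3), we trivialize $M$ by $u$. A divisor $B$ close to $3p$ is given by a monic cubic polynomial in $x$, which can be written uniquely as
\[
y^3+\lambda y+\mu,\qquad y=x+c.
\]
Then $c,\lambda,\mu$ are local coordinates on $X^{(3)}$, and the small diagonal is $\lambda=\mu=0$. The divisor is reduced if and only if $\mu\ne0$. Let $R:=k[[c,\lambda,\mu]]$, so that $\CO_B$ is the free $R$-module with basis $1,y,y^2$. The element $s:=y^4=t+c^4$ is a coordinate on $C$ over $R$, and in $\CO_B$ we have
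\[
s=\lambda y^2+\mu y,\qquad sy=\mu y^2+\lambda^2y+\lambda\mu,\qquad sy^2=\lambda^2y^2+\mu^2.
\]
The bundle $E$ has the basis $1,y$. Hence the image of $E\otimes R\to\CO_B$ is $R\oplus Ry\oplus(\lambda,\mu)y^2$.

Now blow up the small diagonal. Write $\lambda=\varepsilon\lambda'$ and $\mu=\varepsilon\mu'$, where $\varepsilon$ is a local equation of the exceptional divisor. On the blow-up, the image of $E$ is free with basis $1$, $y$, and $w:=\varepsilon y^2$. It therefore defines a morphism to $\Quot^3(E)$. In the reduction of this free module modulo $\varepsilon$, we have
\[
s\cdot1=\lambda'w,\qquad s\cdot y=\mu'w,\qquad s\cdot w=0.
\]
So at a point of the exceptional divisor, the kernel is $sE_z$, where $E_z$ is generated by $sE$ and $\mu'+\lambda'y=(\mu'+c\lambda')+\lambda'x$.

It follows that each fiber of the blow-up embeds into $\Quot^3(E)$. Hence $Y_3$ coincides with the blow-up near $D$, and the last formula identifies $D$ with $X\times_C\PP(E)$. The condition $E_z\not\subset F_*M(-p)$ means that $\mu'\neq0$, in which case $\varepsilon\ne 0$ implies $\mu\ne0$.
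\end{proof}

\subsection{The moduli map}
The norm map $\Nm\colon\Pic(X)\to\Pic(C)$ of $F$ is an iterated Frobenius morphism. It is a universal homeomorphism, and its differential is zero. Let $\CB_b$ be the stack of pairs $(G,N)$, where $G$ is a rank two bundle on $C$, and $N\in\Pic^b(X)$ satisfies
\[
\det E\otimes(\det G)^{-1}=\Nm(N)\quad\text{in }\Pic(C).
\]
It is homeomorphic to the stack of rank two bundles of degree $\deg E-b$, and so it is irreducible of dimension $4g-4$. Since the determinant map is smooth, $\CB_b$ is smooth over $\Pic^b(X)$, and hence smooth.

The first-order deformations of $(G,N)$ are the pairs $(\xi,\nu)\in H^1(\End G)\oplus H^1(\CO_X)$ with $\tr\xi=0$. By Serre duality, the dual space is
\begin{equation}\label{eq:cotangent}
\frac{H^0(C,\End G\otimes K_C)}{H^0(C,K_C)\cdot\mathrm{id}}\;\oplus\;H^0(X,K_X).
\end{equation}
There is a natural morphism
\[
\Psi\colon Y_b\to\CB_b,\qquad (B,G)\mapsto(G,\CO_X(B)).
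\]

Suppose that $b\equiv\deg E\pmod 2$, and let $\CZ\subset\CB_b$ be the locus where $G\cong L\oplus L$ for some $L$. It is constructible and irreducible of dimension $g-\dim\GL_2=g-4$. The automorphisms
\[
(G,N)\mapsto\big(G\otimes\Nm(N_0)^{-1},\,N\otimes N_0^2\big),\qquad N_0\in\Pic^0(X),
\]
of $\CB_b$ permute the $k$-points of $\CZ$ transitively. Thus $\CZ$ is locally closed, and with its reduced structure it is smooth of codimension $3g$. The locus $T_b(\sigma)$ is the open subset of $\Psi^{-1}(\CZ)$ where $B$ is reduced. In particular, it is locally closed, and
\begin{equation}\label{eq:lower}
\dim W\ge b-3g\quad\text{for every irreducible component }W\subseteq T_b(\sigma).
\end{equation}

\subsection{Transversality}
Let $(B,G)\in Y_b$, and denote by $m_p$ the multiplicity of $p$ in $B$. Set
\[
n(B):=\#\{p\mid m_p=1\},\qquad \ell(B):=\sum_{m_p\ge2}(m_p-2).
\]
Suppose that $p_1,\dots,p_m$ are distinct points of multiplicity exactly three. Write
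\[
B=A+3(p_1+\dots+p_m)+B',
\]
where $A$ is the sum of all $n=n(B)$ simple points, and let $r:=\deg B'$. By Lemma~\ref{lem:local}, the variety $Y_b$ is \'etale locally at $(B,G)$ the product $X^{(n)}\times Y_3^m\times Y_r$. Let $\varepsilon_i$ be a local equation of $D$ on the $i$-th copy of $Y_3$, and let $\rho$ be the projection to $Y_r$.

\begin{prop}\label{prop:transversal}
If $m\ge 2g-1$ and $n(B)>6g-6+4\ell(B)$, then the map
\[
(\Psi,\varepsilon_1,\dots,\varepsilon_m,\rho)\colon X^{(n)}\times Y_3^m\times Y_r\dashrightarrow\CB_b\times\AAA^m\times Y_r
\]
is smooth at $(B,G)$.
\end{prop}

\begin{proof}
Near the given point, the source and the target are smooth over $\AAA^m\times Y_r$. So it is enough to show that the restriction of $\Psi$ to the fiber $X^{(n)}\times D^m$ has surjective differential. Let $(\Phi,\omega)$ be an element of \eqref{eq:cotangent} that annihilates the image of the differential. We must show that $\omega=0$ and that $\Phi$ is scalar.

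\subsubsection*{Step 1: The form $\omega$ vanishes.}
Since $dF=0$, for any $v\in T_{p_i}X$ the pair $(v,0)$ is a tangent vector to $D=X\times_C\PP(E)$. Along this vector the sheaf $G$ does not move, while $B$ moves by $3v=v$ at $p_i$. Hence $\omega(v)=0$. So $\omega$ has at least $2g-1$ zeros, and therefore $\omega=0$.

\subsubsection*{Step 2: The conditions at the simple points.}
Let $p\in A$. Near $F(p)$, the bundle $G$ has the basis $e_1=ux$, $e_2=ut$. Move $p$ to $x=\eta$, where $\eta^2=0$. Then $e_2$ does not change, and $e_1$ is replaced by $e_1+(\eta/t)e_2$. The corresponding class in $H^1(\End G)$ is given by the principal part $\nu/t$, where $\nu(e_1)=e_2$ and $\nu(e_2)=0$.

The pairing of this class with $\Phi$ is the residue of $\tr(\Phi\nu)/t$, that is, the value at $F(p)$ of the coefficient of $e_1\,dt$ in $\Phi(e_2)$. By Step~1, this value is zero. Thus $\Phi(ut)\in tE\,dt$. We conclude that
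\begin{equation}\label{eq:regular}
\Phi(u)\in E\,dt\qquad\text{and}\qquad\Phi(ux)\in G\,dt\subset F_*M(-p)\,dt.
\end{equation}

\subsubsection*{Step 3: The conclusion.}
View $\Phi$ as a rational section of $\End E\otimes K_C$. Let $M'$ be the kernel of the surjection $F^*E\to M$, and let $\phi$ be the composition
\[
M'\to F^*E\overset{\Phi}{\dashrightarrow}F^*E\otimes F^*K_C\to M\otimes F^*K_C.
\]
By \eqref{eq:wronskian}, $\phi$ is a rational section of the line bundle $K_X^{-1}\otimes F^*K_C$, whose degree is $6g-6$. Locally it is given by $\Phi(ux)+x\Phi(u)$.

By \eqref{eq:regular}, $\phi$ vanishes at every point of $A$. It is regular away from $B$. At a point with $m_p\ge2$, Lemma~\ref{lem:local}(2) gives $t^{m_p-2}E\subset t^{-1}G\subset E$. Hence $\Phi$ has a pole of order at most $m_p-2$ on $C$, and $\phi$ has a pole of order at most $4(m_p-2)$ on $X$. Since $n(B)>6g-6+4\ell(B)$, we get $\phi=0$.

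Write $\Phi(u)=(\alpha+\beta x)u\,dt$ and $\Phi(ux)=(\gamma+\delta x)u\,dt$ with coefficients in $K^4$. Then $\gamma+(\alpha+\delta)x+\beta x^2=0$. The elements $1,x,x^2$ are linearly independent over $K^4$, so $\Phi$ is scalar.
\end{proof}

\section{Degeneration to triple collisions}\label{sec:degeneration}

In this section and the next one, we assume that $b\ge70g$ and $b\equiv\deg E\pmod 2$. The boundary stratum we aim at is the following.

\begin{defn}
Let $S\subset\Psi^{-1}(\CZ)$ be the locus of pairs $(A+3P,G)$ in which $A$ and $P$ are disjoint reduced divisors and $\deg P=4g$.
\end{defn}

\begin{prop}\label{prop:degeneration}
Let $W$ be an irreducible component of $T_b(\sigma)$. Then $\dim W=b-3g$, and the closure $\overline W$ of $W$ in $Y_b$ meets $S$.
\end{prop}

\begin{proof}
We first find a limit with $4g$ exact triple collisions and few other collisions, and then deform it into $S$.

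\subsubsection*{Step 1: The point constraints.}
Fix distinct points $q_1,\dots,q_{7g}\in X$. By \eqref{eq:lower}, the image of $\overline W$ in $X^{(b)}$ is a projective variety of dimension at least $b-3g$. For any $j$ and any $q\in X$, the divisor $q+X^{(j-1)}$ is ample on $X^{(j)}$. Applying this $21g$ times, we see that the divisors $B\ge3\sum q_i$ in the image of $\overline W$ form a non-empty set of dimension at least $b-24g$.

On the other hand, the divisors having at most $\nu$ distinct points outside $\{q_i\}$ form a set of dimension at most $\nu$. Hence there is a point $(B,G)\in\overline W$ such that $B\ge3\sum q_i$, and $B$ has $\nu\ge b-24g$ distinct points outside $\{q_i\}$. Its excess
\[
e:=\sum_{i=1}^{7g}(m_{q_i}-3)+\sum_{p\in B\setminus\{q_i\}}(m_p-1)=b-21g-\nu
\]
is at most $3g$. Therefore at least $4g$ of the points $q_i$ have multiplicity exactly three.

Let $\mu$ be the number of multiple points of $B$ outside $\{q_i\}$. Then $n(B)=b-21g-e-\mu$ and $\ell(B)=7g+e-\mu$. It follows that
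\[
n(B)-4\ell(B)=b-49g-5e+3\mu\ge b-64g>6g-6.
\]
Thus Proposition~\ref{prop:transversal} applies at $(B,G)$ with $m=4g$.

\subsubsection*{Step 2: The deformation into $S$.}
The divisor $B$ may have other multiple points, and $G$ need not be of the form $L\oplus L$. To correct this, pass to an \'etale neighborhood of $(B,G)$ on which $\Theta:=(\Psi,\varepsilon_1,\dots,\varepsilon_{4g},\rho)$ is smooth and the divisors coming from the different factors remain disjoint. The closed set
\[
\Sigma:=\Theta^{-1}\big(\overline{\CZ}\times\{0\}\times Y_r\big)
\]
has pure dimension $b-3g-4g$, and each of its components dominates $\overline\CZ\times Y_r$.

The set $\Sigma$ contains $\overline W\cap\{\varepsilon_1=\dots=\varepsilon_{4g}=0\}$, which is non-empty and has dimension at least $\dim W-4g$. In view of \eqref{eq:lower}, we get $\dim W=b-3g$, and $\overline W$ contains a component of $\Sigma$. A general point of this component maps to $\CZ$, and its image in $Y_r$ lies over a reduced divisor. So this point belongs to $S$.
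\end{proof}

\section{The geometry of the boundary stratum}\label{sec:boundary}

The goal of this section is to prove the following proposition, and with it Theorem~\ref{thm:fixed}. By Lemma~\ref{lem:local}, a point of $S$ is given by a reduced divisor $A$ of degree $n:=b-12g$ together with $4g$ points $(p_i,z_i)\in D$.

\begin{prop}\label{prop:boundary}
The stratum $S$ is non-empty and irreducible. It contains a point at which $E_{z_i}\not\subset F_*M(-p_i)$ for all $i$.
\end{prop}

Before proving the proposition, let us see how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
At a point of $S$ we have $n(B)=b-12g$ and $\ell(B)=4g$. So Proposition~\ref{prop:transversal} applies with $m=4g$ and $r=0$. In particular, $\Psi^{-1}(\CZ)$ is smooth along $S$. Since $S$ is irreducible, it meets only one irreducible component of $\Psi^{-1}(\CZ)$. As $T_b(\sigma)$ is open in $\Psi^{-1}(\CZ)$, Proposition~\ref{prop:degeneration} shows that $T_b(\sigma)$ has at most one component, and that its dimension is $b-3g$.

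Now consider the point of $S$ provided by Proposition~\ref{prop:boundary}. The map $(\Psi,\varepsilon_1,\dots,\varepsilon_{4g})$ is smooth there, so every neighborhood contains points of $\Psi^{-1}(\CZ)$ at which all $\varepsilon_i$ are non-zero. By Lemma~\ref{lem:local}(3), in a small enough neighborhood such points lie over reduced divisors. Hence $T_b(\sigma)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
Let $\widetilde S\subset X^{(n)}\times D^{4g}$ be the covering of $S$ obtained by ordering the triple points. It consists of the tuples for which $A+\sum p_i$ is reduced and
\[
E_A\cap E_{z_1}\cap\dots\cap E_{z_{4g}}\cong L\oplus L
\]
for some $L$. Note that $\deg(E_A\otimes L^{-1})=4g$.

\subsubsection*{Step 1: We have $H^1(E_A\otimes L^{-1})=0$ on a dense subset of $\widetilde S$.}
We use the first $2g$ triple points for transversality, and the remaining $2g$ to get the vanishing. Let $U\subset X^{(n)}\times D^{2g}$ be the open set where $A+p_1+\dots+p_{2g}$ is reduced. Since $n>6g-6+8g$, Proposition~\ref{prop:transversal} shows that the moduli map $U\to\CB_{b-6g}$ is smooth. The bundle it assigns to a point is
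\[
G'=(E_A\cap E_{z_1}\cap\dots\cap E_{z_{2g}})\big(-F(p_1)-\dots-F(p_{2g})\big).
\]

Let $\CK$ be the reduced stack parameterizing a point $(G',N')\in\CB_{b-6g}$ and $2g$ points of $\PP(G')$ in distinct fibers, such that the corresponding subsheaf $G''\subset G'$ of colength $2g$ is of the form $L'\oplus L'$. The bundle $G'$ is recovered from $L'$ and $2g$ points of $C\times\PP^1$ by the inverse elementary transformations, and $N'$ is determined by $G'$. Thus $\CK$ is irreducible.

The condition $H^1(G'\otimes L'^{-1})=0$ is equivalent to $H^1(G'\otimes G''^\vee)=0$, so it is open on $\CK$. It holds for $G'=L'(Q_1)\oplus L'(Q_2)$, where $Q_1$ and $Q_2$ are general effective divisors of degree $g$. Hence it holds on a dense open subset of $\CK$.

Since $G'$ agrees with $E$ near $F(p_i)$ for $i>2g$, the space $\widetilde S$ is homeomorphic to an open subset of $U\times_{\CB_{b-6g}}\CK$. The projection from this fiber product to $\CK$ is smooth, and hence open. So $H^1(G'\otimes L'^{-1})=0$ on a dense open subset of $\widetilde S$. Finally, $G'\otimes L'^{-1}$ is a subsheaf of finite colength in $E_A\otimes L^{-1}$, and the claim follows.

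\subsubsection*{Step 2: The irreducibility.}
Consider the pairs $(A,L)$ with $A$ reduced of degree $n$, $\deg(E_A\otimes L^{-1})=4g$, and $H^1(E_A\otimes L^{-1})=0$. They form an open subset of the product of $X^{(n)}$ with a component of $\Pic(C)$. Over this subset, the pairs of sections $s_1,s_2\in H^0(E_A\otimes L^{-1})$ form a vector bundle. Let $\Omega$ be the open subset of its total space on which $s_1\wedge s_2$ has $4g$ distinct zeros, none of them in $F(A)$.

For a point of $\Omega$, the image of $(s_1,s_2)\colon L\oplus L\to E_A$ is of the form $E_A\cap\bigcap E_{z_i}$, and so it defines a point of $S$. The resulting map $\Omega\to S$ is continuous, because it becomes a morphism after a purely inseparable base change. Its image is dense by Step~1. Since $\Omega$ is irreducible or empty, so is $S$.

\subsubsection*{Step 3: The non-emptiness.}
For a rank two bundle $G$, let $\iota(G)$ be the maximum of $2\deg L-\deg G$ over the line subbundles $L\subset G$. A line subbundle $L\subset E$ gives a non-zero map $F^*L\to M$, so $4\deg L\le\deg M$. By \eqref{eq:wronskian}, $4\deg E=2\deg M+2g-2$. Hence $\iota(E)\le0$.

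We choose the points of $A$ one at a time, keeping $\iota(E_A)\le1$. Adding a point changes the value $2\deg L-\deg E_A$ of each saturated line subbundle by $\pm1$. If $\iota(E_A)\le0$, any new point will do. If $\iota(E_A)=1$, then a unique subbundle $L$ has value $1$, and the others have value at most $-1$. In this case we choose the new point away from the zeros of $F^*L\to M$, which makes the value of $L$ drop. At the end, $\deg E_A=\deg E-b+12g$ is even, and so $E_A$ is semistable.

Choose $L$ such that $G:=E_A\otimes L^{-1}$ has slope $2g$. By semistability, $H^1(G)=0$ and $G$ is globally generated. Moreover, $H^1(G(-2c))=0$ unless $K_C(2c)$ is a quotient of $G$. Such a quotient is a Jordan--H\"older factor of $G$. Since $g\ge1$, this happens for finitely many $c\in C$ only. At any other point $c$, the sections of $G$ generate its $1$-jets, so the pairs for which $s_1\wedge s_2$ has a multiple zero at $c$ have codimension two. Thus, for a general pair, $s_1\wedge s_2$ has simple zeros, which avoid $F(A)$ and the finitely many exceptional points. This shows that $\Omega\neq\emptyset$.

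Finally, the map $F^*G\to M(-A)\otimes F^*L^{-1}$ is surjective, and $G$ is globally generated. So general $s_1$ and $s_2$, viewed as sections of this line bundle on $X$, have no common zero. This gives $E_{z_i}\not\subset F_*M(-p_i)$ for all $i$.
\end{proof}

\section{The proof of the Main Theorem}\label{sec:main}

We now let the curve and the projective structure vary. For an irreducible component $W$ of a Hurwitz space, denote by $a(W)$ the $a$-number of the source of its general member. The Main Theorem is a consequence of the next two lemmata.

\begin{lem}\label{lem:types}
Let $g\ge1$ and $d,d'\ge70g$, and let $W\subseteq\CH_{g,d}$ and $W'\subseteq\CH_{g,d'}$ be irreducible components.
\begin{enumerate}
\item We have $a(W)\in\{0,1\}$.
\item If $a(W)=a(W')$, then $d\equiv d'\pmod 2$. If in addition $d=d'$, then $W=W'$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:degree}
For every projective structure $\sigma$ on every curve $X$, we have $\deg E_\sigma\equiv a(X)\pmod 2$.
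\end{lem}

Indeed, let $d\ge70g$, so that $b=d+g-1\ge70g$. If $X$ admits a triply ramified map of degree $d$, then $a(X)\equiv b\pmod 2$ by Lemmata~\ref{lem:dictionary} and~\ref{lem:degree}. Conversely, suppose that $a(X)\equiv b\pmod2$. By Theorem~\ref{thm:SY}, $X$ has a projective structure $\sigma$, and $T_b(\sigma)\ne\emptyset$ by Lemma~\ref{lem:degree} and Theorem~\ref{thm:fixed}. This describes the image of $\CH_{g,d}$ in $\CM_g$. By Lemma~\ref{lem:strata}, both values $a=0$ and $a=1$ occur in genus $g$, so $\CH_{g,d}$ is non-empty. Every component $W$ satisfies $a(W)\equiv b\pmod2$, and hence there is only one, by Lemma~\ref{lem:types}. The smoothness and the dimension are given by Lemma~\ref{lem:smooth}. \qed

\medskip
Applying Lemmata~\ref{lem:pullback} and~\ref{lem:degree} to any projective structure on $X'$, we also obtain the congruence stated in the introduction.

\begin{cor}\label{cor:congruence}
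If $\varphi\colon X\to X'$ is a tame covering with ramification indices $e_p$, then
\[
a(X)\equiv \deg(\varphi)\,a(X')+\sum_{p\in X}\frac{e_p^2-1}{8}\pmod 2.
\]
\end{cor}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
Set $a:=a(W)$, and let $c$ be the codimension of the image of $W$ in $\CM_g$. By Lemma~\ref{lem:smooth}, the fiber $W_X$ over a general point $X$ of the image has pure dimension $b-3g+3+c$. Consider the morphism $W_X\to\AAA^a$ of Corollary~\ref{cor:symbol}. Each of its non-empty fibers maps to some $T_b(\sigma)$, and by Lemma~\ref{lem:dictionary} the non-empty fibers of the latter map are orbits of $\PGL_2(k)$. By Theorem~\ref{thm:fixed}, the fibers of $W_X\to\AAA^a$ therefore have dimension at most $b-3g+3$. Hence $c\le a$.

If $a\ge1$, then $c\ge2a-1$ by Lemma~\ref{lem:strata}(1). So either $a=c=0$ or $a=c=1$, which proves (1). It also follows that $W_X\to\AAA^a$ is dominant, and that its general fiber maps onto a dense constructible subset of the corresponding $T_b(\sigma)$.

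Suppose that $a(W')=a$. If $a=0$, both components dominate $\CM_g$. If $a=1$, both dominate the non-ordinary divisor, which is irreducible by Lemma~\ref{lem:strata}(2). So we may choose first $X$, and then a point of $\AAA^a$, to be general for both components. This point corresponds to a projective structure $\sigma$ that contains coverings from $W$ and from $W'$. Then $d+g-1\equiv\deg E_\sigma\equiv d'+g-1\pmod2$.

If $d=d'$, the two components give two dense constructible subsets of the irreducible variety $T_b(\sigma)$, and these subsets intersect. Since $W$ and $W'$ are invariant under $\PGL_2(k)$, Lemma~\ref{lem:dictionary} gives $W\cap W'\ne\emptyset$. But $\CH_{g,d}$ is smooth, so $W=W'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
On $\PP^1$ there is a unique projective structure, by Theorem~\ref{thm:SY}. It contains an unramified function, so $\deg E_\sigma$ is even by Lemma~\ref{lem:dictionary}. From now on, fix $g\ge1$.

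Given a pair $(X,\sigma)$ of genus $g$, choose $d\ge70g$ with $d+g-1\equiv\deg E_\sigma\pmod2$. By Theorem~\ref{thm:fixed}, $\sigma$ contains a triply ramified function of degree $d$. Its component $W$ satisfies $a(W)\equiv a(X)\pmod2$ by Lemma~\ref{lem:parity}. Lemma~\ref{lem:types} now shows that there is a function $\chi_g\colon\mathbb Z/2\to\mathbb Z/2$ such that
\[
\deg E_\sigma\equiv\chi_g\big(a(X)\big)\pmod 2
\]
for all pairs $(X,\sigma)$ of genus $g$. We show that $\chi_g$ has a fixed point and is surjective, and hence is the identity. In the examples below, the parity of $\deg E_\sigma$ is computed by Lemma~\ref{lem:pullback}.

Let $X$ be the curve $y^2+y=x^{2g+1}$. Then $\mathrm{div}(dx)=(2g-2)\infty$, and so
\[
a(X)=h^0\big((g-1)\infty\big)=\lceil g/2\rceil.
\]
The function $y$ is tame, with three ramification points of index $2g+1$. For the structure it defines,
\[
\deg E_\sigma\equiv\frac{g(g+1)}2\equiv\lceil g/2\rceil\pmod 2.
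\]
Thus $\chi_g$ has a fixed point.

It remains to see that both parities of $\deg E_\sigma$ occur. For $g=1$ and $g=2$, the example above is odd. For $g=1$, an even structure is obtained by pulling back any structure along an \'etale double covering of an ordinary elliptic curve. For $g=2$, an even structure is given by a cyclic triple covering of $\PP^1$ with four branch points. Finally, let $g\ge3$. Any elliptic curve $X'$ has a cyclic triple covering branched at $g-1$ points, and this covering has genus $g$. The pullback $\sigma$ of a structure $\sigma'$ on $X'$ satisfies $\deg E_\sigma\equiv\deg E_{\sigma'}+g-1\pmod 2$. Since both parities occur in genus one, both occur in genus $g$.
\end{proof}

\end{document}
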